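\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corol}[thm]{Corollary}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\otp}{otp}

\title{Large cardinals and the uncountable case of the\\ Unfriendly Partition Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A bipartition of the vertex set of a graph is unfriendly if no vertex has more neighbors on its own side than on the other. Milner and Shelah constructed graphs with only infinite degrees that have no such bipartition, using vertices whose degree has countable cofinality. We show that these vertices cannot be avoided without large cardinals: if a graph whose degrees all have uncountable cofinality has no unfriendly partition, then there is an inaccessible cardinal in the constructible universe. Nothing is assumed about the size of the graph, its structure or the number of its degrees. Conversely, under GCH a measurable cardinal yields a counterexample whose degrees are all regular and uncountable. Thus, for these graphs, the conjecture of Cowan and Emerson is independent of ZFC, provided that a measurable cardinal is consistent.
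\end{abstract}

\section{Introduction}

\paragraph{}
By a \textbf{coloring} of a graph $G$ we mean a function $c:V(G)\to 2=\{0,1\}$. We write $N(v)$ for the neighborhood of a vertex $v$ and $d(v):=|N(v)|$ for its degree. The coloring $c$ is \textbf{unfriendly} in $v$ if $|\{u\in N(v):c(u)\neq c(v)\}|\geq|\{u\in N(v):c(u)=c(v)\}|$, and it is an \textbf{unfriendly partition} if this holds for all $v$. When $d(v)$ is infinite, the requirement is that $d(v)$ neighbors of $v$ have the color $1-c(v)$. For $\kappa=\aleph_\beta$ we put $\kappa^{+\alpha}:=\aleph_{\beta+\alpha}$, and $L$ denotes G\"odel's constructible universe.

Cowan and Emerson \cite{cowan} conjectured that unfriendly partitions always exist. Aharoni, Milner and Prikry \cite{amp} confirmed this when the infinite degrees take only finitely many values $\kappa_0<\dots<\kappa_n$, the cardinals $\kappa_1,\dots,\kappa_n$ are regular, and fewer than $\kappa_0$ vertices have finite degree. Milner and Shelah \cite{ms} refuted the conjecture with a graph on $(2^{\aleph_0})^{+\omega}$ vertices, all of infinite degree. Although this graph is large, it is built around an ultrafilter on $\omega$ and needs vertices of countable degree. One may therefore ask whether the conjecture is correct once degrees of countable cofinality are excluded. Our main result says that it is, unless large cardinals are present.

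\begin{thm}\label{main}
Let $G$ be a graph in which the degree of every vertex has uncountable cofinality. If $G$ has no unfriendly partition, then some cardinal $\kappa\leq|V(G)|^+$ is inaccessible in $L$.
\end{thm}

Earlier positive results that allow infinitely many infinite degrees restrict either the structure or the size of the graph. Bruhn, Diestel, Georgakopoulos and Spr\"ussel \cite{bdgs} treat rayless graphs, and Berger \cite{berger} treats graphs with no subdivided infinite clique. Aurichi and Real, who extended the rayless case to countable graphs without alternating rays in \cite{ar24}, proved in \cite{ar23} that under Martin's Axiom every graph with only infinite degrees and fewer than $(2^{\aleph_0})^{+\omega}$ vertices has an unfriendly partition.Theorem \ref{main} has no such restriction and makes no assumption on cardinal arithmetic. Already for graphs with degrees among $\aleph_1,\aleph_2,\dots$ in $L$, it does not follow from these works. Its set-theoretic conclusion is unavoidable:

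\begin{thm}\label{converse}
In each of the following situations there is a graph with $\kappa^{+\kappa}$ vertices and no unfriendly partition, all of whose degrees are regular and uncountable:
\begin{enumerate}
\item[(i)] $\kappa$ is measurable and $2^\kappa=\kappa^+$;
\item[(ii)] $\kappa=\aleph_2$, GCH holds, and there is a normal $\aleph_2$-dense ideal on $\omega_2$ that concentrates on the ordinals of cofinality $\omega_1$.
\end{enumerate}
\end{thm}

Situation (i) holds, together with GCH, in the inner model $L[U]$ of a measurable cardinal \cite{kanamoribook}. Situation (ii), which gives a graph on only $\aleph_{\omega_2}$ vertices, is consistent relative to a huge cardinal by work of Woodin (see \cite{foreman,eskew}). On the other hand, if ZFC is consistent, then it is consistent that $V=L$ and there are no inaccessible cardinals. Hence:

\begin{corol}
Consider the statement that every graph whose degrees all have uncountable cofinality has an unfriendly partition. It is consistent with ZFC+GCH if ZFC is consistent. Its negation is consistent with ZFC+GCH relative to a measurable cardinal, and implies that $L$ has an inaccessible cardinal. The same holds for graphs whose degrees are all regular and uncountable.
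\end{corol}

We do not determine the exact consistency strength of the negation, and our results say nothing about countable graphs. Vertices of finite degree can be admitted to the same extent as in the theorem of Aharoni, Milner and Prikry:

\begin{corol}\label{finite}
Suppose that $L$ has no inaccessible cardinal. Let $G$ be a graph in which every infinite degree has uncountable cofinality and exceeds the number of vertices of finite degree. Then $G$ has an unfriendly partition.
\end{corol}

\section{Tools for addressing Theorem \ref{main}}

\paragraph{}
All ideals below are proper, and families of ideals are indexed, so repetitions are allowed. Given an ideal $I$ on a set $X$, its members are \textbf{null} and the other subsets of $X$ are \textbf{positive}. A \textbf{disjoint refinement} of a family $(I_\xi)_\xi$ is a family of pairwise disjoint sets $(A_\xi)_\xi$ such that each $A_\xi$ is positive for $I_\xi$. A family of sets is \textbf{point-finite} if every point lies in only finitely many of its members.

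We will color a graph by reserving disjoint sets of vertices for the needs of different vertices, and this is a question about disjoint refinements. Such questions go back to Ulam's problem on families of measures; see the theorem of Alaoglu and Erd\H{o}s in \cite{erdos} and the work of Taylor \cite{taylor}. The next lemma is in the spirit of their arguments.

\begin{lemma}\label{convert}
Let $\theta$ be an infinite regular cardinal and let $(I_\xi)_{\xi<\theta}$ be $\sigma$-complete ideals on $X$. Suppose that $(D_v)_{v<\theta}$ is a point-finite family of sets, each of which is positive for every $I_\xi$. Then $(I_\xi)_{\xi<\theta}$ has a disjoint refinement.
\end{lemma}

\begin{proof}
Put $e(z):=\{v:z\in D_v\}$. For each pair $(\xi,v)$, by $\sigma$-completeness there is $k<\omega$ such that $D_{\xi,v}:=\{z\in D_v:|e(z)|\leq k\}$ is positive for $I_\xi$. Fix a family of $\theta^+$ unbounded subsets of $\theta$ with pairwise bounded intersections. Call a member $E$ of this family \emph{bad} for $(\xi,v)$ if
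\[
\{z\in D_{\xi,v}:e(z)\cap E\subseteq\gamma\}\in I_\xi\qquad\text{for every }\gamma<\theta .
\]
At most $k$ members are bad for $(\xi,v)$. Indeed, given $k+1$ of them, take $\gamma$ above their pairwise intersections. For some $z\in D_{\xi,v}$ the set $e(z)\setminus\gamma$ would meet all of them, although $|e(z)|\leq k$.

So some $E$ is bad for no pair. Recursively choose $v_\xi\in E$ with $v_\xi\geq\sup_{\eta<\xi}\gamma_\eta$, and then $\gamma_\xi<\theta$ such that $A_\xi:=\{z\in D_{\xi,v_\xi}:e(z)\cap E\subseteq\gamma_\xi\}$ is positive for $I_\xi$. If $\eta<\xi$ and $z\in A_\xi$, then $v_\xi\in(e(z)\cap E)\setminus\gamma_\eta$, so $z\notin A_\eta$.
\end{proof}

An infinite regular cardinal $\theta$ \textbf{decomposes} a positive set $A$ if $A$ is the union of a $\subseteq$-increasing sequence of null sets of length $\theta$. An ideal has \textbf{finite type} if each positive set is decomposed by only finitely many regular cardinals. The ideals that arise from graphs will have this property, and it allows us to merge refinements that were found separately. A \textbf{$\rho$-fold refinement} of a family is a disjoint refinement of the family obtained by repeating each member $\rho$ times.

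\begin{lemma}\label{merge}
Let $\nu$ be an infinite cardinal and let $\mathcal J_i$, for $i<\nu$, be families of ideals of finite type on $X$. Let $\rho_0=1$ and, for $0<i<\nu$, let $\rho_i$ be a regular cardinal greater than both $\nu^{+\omega}$ and $\sum_{k<i}|\mathcal J_k|$. If every $\mathcal J_i$ has a $\rho_i$-fold refinement, then the disjoint union of the $\mathcal J_i$ has a disjoint refinement.
\end{lemma}

\begin{proof}
Let $(A_{I,t}:I\in\mathcal J_i,\ t<\rho_i)$ be a $\rho_i$-fold refinement of $\mathcal J_i$, and put $B_{i,t}:=\bigcup_{I\in\mathcal J_i}A_{I,t}$. For $\tau\in\prod_{i<j<\nu}\rho_j$, write $B_\tau:=\bigcup_{j>i}B_{j,\tau(j)}$.

We claim that, whenever $I\in\mathcal J_i$ and $A$ is positive for $I$, there is $b\in\prod_{i<j<\nu}\rho_j$ such that $A\setminus B_\tau$ is positive for all $\tau\geq b$, in the pointwise order. Suppose not. Since every $\rho_j$ involved is regular and exceeds $\nu^{+\omega}$, we can then build a sequence $(\tau_\alpha)_{\alpha<\nu^{+\omega}}$, strictly increasing in every coordinate, such that each $A\setminus B_{\tau_\alpha}$ is null. For fixed $j$ the sets $B_{j,t}$ are disjoint, so each point lies in at most $\nu$ of the sets $B_{\tau_\alpha}$. Hence, for $\theta=\nu^{+n}$ with $1\leq n<\omega$, the set $A$ is the increasing union of the null sets
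\[
A\setminus\bigcup_{\beta\leq\alpha<\theta}B_{\tau_\alpha}\qquad(\beta<\theta).
\]
This contradicts the finite type of $I$ and proves the claim.

Now choose $\tau(i)<\rho_i$ by recursion on $i$. Once $\tau(k)$ is chosen, apply the claim to each $I\in\mathcal J_k$ and the set $A_{I,\tau(k)}$, obtaining a bound $b_I$. At step $i$, take $\tau(i)\geq b_I(i)$ for all $I\in\mathcal J_k$ with $k<i$; there are fewer than $\rho_i$ such ideals. The sets $A_{I,\tau(i)}\setminus\bigcup_{j>i}B_{j,\tau(j)}$, for $i<\nu$ and $I\in\mathcal J_i$, are then positive and pairwise disjoint.
\end{proof}

It remains to find point-finite families. An ultrafilter on $\lambda$ is \textbf{uniform} if all its members have size $\lambda$. A set of ultrafilters on $\lambda$ is \textbf{jointly regular} if there is a point-finite family $(D_v)_{v<\lambda}$ whose members belong to all of them. For a single ultrafilter this is the usual notion of a \textbf{regular} ultrafilter. The union of two jointly regular sets is jointly regular, as the sets $D_v\cup D'_v$ show. We use two published theorems.

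\begin{thm}[Donder \cite{donder}]\label{donder}
If there is no inner model with a measurable cardinal, then every uniform ultrafilter on a singular cardinal is regular.
\end{thm}

\begin{thm}[Jensen's global square \cite{jensen}, see also \cite{fk}]\label{square}
In $L$ there is a sequence $(C_\alpha)$, indexed by the singular limit ordinals, such that:
\begin{itemize}
\item $C_\alpha$ is closed and unbounded in $\alpha$, and $\otp(C_\alpha)<\alpha$;
\item if $\beta<\alpha$ is a limit point of $C_\alpha$, then $\beta$ is singular and $C_\beta=C_\alpha\cap\beta$;
\item the map $\alpha\mapsto C_\alpha$ is $\Sigma_1$-definable without parameters.
\end{itemize}
\end{thm}

The last item records that $C_\alpha$ is computed from the first level of $L$ at which $\alpha$ becomes singular. We also put $C_{\alpha+1}:=\{\alpha\}$. Limit points of $C_\alpha$ are always understood to be smaller than $\alpha$.

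At successor cardinals we need regularity for many ultrafilters at once. The proof below adapts known ideas for a single ultrafilter. Descending sequences of functions are used in this way by Kanamori \cite{kanamori} and Ketonen \cite{ketonen}, and square sequences by Donder \cite{donder}. We organize the argument with the minimal walks of Todor\v{c}evi\'c \cite{todorcevic}.

\begin{lemma}\label{joint}
Let $\lambda$ be an uncountable regular cardinal such that $\lambda$ and $\lambda^+$ are successor cardinals in $L$. Then every set of at most $\lambda$ uniform ultrafilters on $\lambda$ is jointly regular.
\end{lemma}

\begin{proof}
Index the ultrafilters as $U_\xi$, with $\xi<\lambda$. The words ``almost all'' refer to the ultrafilter under discussion.

\medskip\noindent\emph{Reduction to ultrafilters containing all clubs.}
For a club $K\subseteq\lambda$ and $z<\lambda$, let $z^K$ be the largest element of $K\cap(z+1)$, or $0$ if there is none. Call $U_\xi$ \emph{settled} if there is a club $K_\xi$ such that, for every club $K'$, we have $z^{K_\xi}\in K'$ for almost all $z$.

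Consider first the unsettled ultrafilters. We define a decreasing sequence of clubs $(Q_v)_{v<\lambda}$, with $Q_0=\lambda$ and intersections at limits. Given $Q_v$, choose for each unsettled $U_\xi$ a club $K'_\xi$ such that $z^{Q_v}\notin K'_\xi$ for almost all $z$. Let $Q_{v+1}$ be the intersection of $Q_v$ with the diagonal intersection of these clubs. Then $D_v:=\{z:z^{Q_{v+1}}<z^{Q_v}\}$ belongs to every unsettled ultrafilter. These sets form a point-finite family, because $z^{Q_v}$ is non-increasing in $v$.

For the settled ultrafilters, let $K$ be the diagonal intersection of the clubs $K_\xi$. For $U_\xi$-almost all $z$ we have $z^{K_\xi}\in K$ and $z^K\in K_\xi$, so that $z^K=z^{K_\xi}$. Hence the image of each settled ultrafilter under $z\mapsto z^K$ contains every club. Preimages of point-finite families are point-finite. We may therefore assume from now on that all our ultrafilters contain every club.

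\medskip\noindent\emph{Canonical functions and walks.}
Let $\lambda=(\mu^+)^L$ and $\lambda^+=(\kappa^+)^L$. The letters $\delta$ and $\varepsilon$ will range over the interval $(\kappa,\lambda^+)$. Fix bijections $b_\delta:\lambda\to\delta$, and put $f_\delta(\gamma):=\otp(b_\delta[\gamma])$. For $\mu<\gamma<\lambda$, let $t(\gamma)<\lambda$ be least such that $L_{t(\gamma)}$ contains a map from $\mu$ onto $\gamma$.

A \emph{$\gamma$-model} is an elementary submodel $M\prec H(\lambda^{++})$ that contains $\mu$, $\kappa$, $\lambda$ and the sequence $(b_\delta)_\delta$, and satisfies $M\cap\lambda=\gamma<\lambda$. Every element of $H(\lambda^{++})$ belongs to a $\gamma$-model for all $\gamma$ in some club. If $\pi$ is the transitive collapse of a $\gamma$-model $M$ and $\delta\in M$, then
\begin{equation}\label{collapse}
\gamma<\pi(\delta)=f_\delta(\gamma)<t(\gamma)\qquad\text{and}\qquad\pi(C_\delta)=C_{\pi(\delta)}.
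\end{equation}
Indeed, $\pi(\lambda)=\gamma$ and $M\cap\delta=b_\delta[\gamma]$. Moreover, $\pi(L_{\lambda^+})$ is a level $L_\beta$ in which $\gamma$ is a cardinal, so that $\pi(\delta)<\beta<t(\gamma)$. Finally, the $\Sigma_1$ definition of $C_\delta$ holds in $L_{\lambda^+}$. It therefore holds of $\pi(\delta)$ and $\pi(C_\delta)$ in $L_\beta$, and hence in $L$.

In particular, for $\delta<\varepsilon$ we have $\gamma<f_\delta(\gamma)<f_\varepsilon(\gamma)<t(\gamma)$ on a club. We write $[\delta,\varepsilon)_\gamma$ for the interval $[f_\delta(\gamma),f_\varepsilon(\gamma))$.

Let $W_\delta(\gamma)$ be the finite set of terms of the \emph{walk} from $t(\gamma)$ down to $f_\delta(\gamma)$, in which a term $h>f_\delta(\gamma)$ is followed by $\min(C_h\setminus f_\delta(\gamma))$. This is defined whenever $\mu<\gamma<f_\delta(\gamma)<t(\gamma)$, since the limit ordinals in $(\mu,\lambda)$ are singular in $L$. For other $\gamma$ put $W_\delta(\gamma):=\emptyset$. The walk to $f_\delta(\gamma)$ agrees with the walk to a larger ordinal for as long as it does not drop below that ordinal. Thus, for $\delta<\varepsilon$,
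\begin{equation}\label{walk}
W_\delta(\gamma)\setminus f_\varepsilon(\gamma)\subseteq W_\varepsilon(\gamma)\qquad\text{for all $\gamma$ in a club.}
\end{equation}
Say that $W_\delta$ is \emph{cofinal} for an ultrafilter $U$ if for every $\varepsilon$ there is $\varepsilon'>\varepsilon$ such that $W_\delta(\gamma)$ meets $[\varepsilon,\varepsilon')_\gamma$ for almost all $\gamma$. We divide our ultrafilters into two sets and show that each is jointly regular.

\medskip\noindent\emph{Case 1: the ultrafilters for which some $W_\delta$ is cofinal.}
By \eqref{walk}, cofinality persists when $\delta$ increases. As there are at most $\lambda$ ultrafilters, one $\delta$ serves for all of them. For the same reason there is an increasing sequence $(\delta_v)_{v<\lambda}$ such that, for each of them and each $v$, the set $W_\delta(\gamma)$ meets $[\delta_v,\delta_{v+1})_\gamma$ for almost all $\gamma$. Let $K$ be a club of ordinals $\gamma$ for which this sequence lies in a $\gamma$-model. For $\gamma\in K$, the intervals $[\delta_v,\delta_{v+1})_\gamma$ with $v<\gamma$ are pairwise disjoint by \eqref{collapse}. Hence the sets
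\[
D_v:=\{\gamma\in K:\gamma>v\text{ and }W_\delta(\gamma)\cap[\delta_v,\delta_{v+1})_\gamma\neq\emptyset\}
\]
form a point-finite family, and they belong to all the ultrafilters of this case.

\medskip\noindent\emph{Case 2: the ultrafilters for which no $W_\delta$ is cofinal.}
Fix such a $U$ and an ordinal $\delta$. There is $\delta'>\delta$ such that, for every $\varepsilon>\delta'$, the set $W_\delta(\gamma)$ misses $[\delta',\varepsilon)_\gamma$ for almost all $\gamma$. Put $h_{U,\delta}(\gamma):=\min(W_\delta(\gamma)\setminus f_{\delta'}(\gamma))$. For each $\varepsilon>\delta'$ and almost all $\gamma$, the ordinal $h=h_{U,\delta}(\gamma)$ satisfies
\begin{equation}\label{node}
h>f_\varepsilon(\gamma),\qquad h\in W_\varepsilon(\gamma),\qquad C_h\cap[\delta,\delta')_\gamma\neq\emptyset .
\end{equation}
The second assertion follows from \eqref{walk}, and the third is witnessed by the next term of the walk to $f_\delta(\gamma)$.

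Let $T_{U,\delta}$ be the set of all $\varepsilon$ such that $f_\varepsilon(\gamma)$ is a limit point of $C_{h_{U,\delta}(\gamma)}$ for almost all $\gamma$. We claim that $T_{U,\delta}$ is bounded in $\lambda^+$. If $\varepsilon<\varepsilon'$ both belong to it, then $f_\varepsilon(\gamma)$ is a limit point of $C_{f_{\varepsilon'}(\gamma)}$ for almost all $\gamma$. By \eqref{collapse} and elementarity, $\varepsilon$ is a limit point of $C_{\varepsilon'}$. So, if $T_{U,\delta}$ were unbounded, $C:=\bigcup_{\varepsilon\in T_{U,\delta}}C_\varepsilon$ would be a club in $\lambda^+$ with $C\cap\alpha=C_\alpha$ at each limit point $\alpha$. Some limit point has $\otp(C\cap\alpha)=\alpha$, contrary to Theorem \ref{square}. This proves the claim.

Choose $g(\delta)<\lambda^+$ above $\delta'$ and $T_{U,\delta}$ for all the ultrafilters $U$ of this case. Take $\delta^*$ of cofinality $\lambda$ and closed under $g$. Choose a continuous increasing sequence $(\delta_v)_{v<\lambda}$ in $C_{\delta^*}$, cofinal in $\delta^*$, with $\delta_0>\kappa$ and $\delta_{v+1}>g(\delta_v)$. Let $K$ be a club of ordinals $\gamma$ for which this sequence lies in a $\gamma$-model. For $\gamma\in K$, by \eqref{collapse} and elementarity, the sequence $(f_{\delta_v}(\gamma))_{v<\gamma}$ is continuous and increasing, is cofinal in $f_{\delta^*}(\gamma)$, and lies in $C_{f_{\delta^*}(\gamma)}$.

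For $\gamma\in K$ and $h\in W_{\delta^*}(\gamma)$ with $h>f_{\delta^*}(\gamma)$, put
\[
E_h(\gamma):=\{v<\gamma:C_h\cap[\delta_v,\delta_{v+1})_\gamma\neq\emptyset\}.
\]
Let $D_v$ consist of those $\gamma\in K$ for which there is such an $h$ with $v\in E_h(\gamma)$ and $E_h(\gamma)\setminus v$ finite. Each $\gamma$ has finitely many $h$, and each $h$ accounts for finitely many $v$. So $(D_v)_{v<\lambda}$ is point-finite.

Suppose that $D_v\notin U$. By \eqref{node}, for almost all $\gamma$ the ordinal $h=h_{U,\delta_v}(\gamma)$ is as above and $v\in E_h(\gamma)$. Hence $E_h(\gamma)\setminus v$ is infinite for almost all $\gamma$. For such a $\gamma$, let $w$ be the supremum of its first $\omega$ elements, so that $v+\omega\leq w\leq\gamma$, and put $\alpha:=\sup_{u<w}f_{\delta_u}(\gamma)$. Then $\alpha$ is a limit point of $C_h$, and it is either $f_{\delta^*}(\gamma)$ or a limit point of $C_{f_{\delta^*}(\gamma)}$. Consequently
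\[
C_h\cap\alpha=C_\alpha=C_{f_{\delta^*}(\gamma)}\cap\alpha .
\]
Thus $C_h$ contains $f_{\delta_{v+n}}(\gamma)$ for every $n<\omega$, and so it has $f_{\delta_{v+\omega}}(\gamma)$ as a limit point. This gives $\delta_{v+\omega}\in T_{U,\delta_v}$, although $\delta_{v+\omega}>g(\delta_v)$. Therefore $D_v\in U$ for every $v$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\paragraph{}
We first combine these tools into the refinement theorem on which the coloring rests. Call an ideal \textbf{admissible} if it is $\sigma$-complete, contains all singletons and has finite type. Its \textbf{size} $s(I)$ is the least cardinality of a positive set. By $\sigma$-completeness, $s(I)$ has uncountable cofinality. A family of ideals is \textbf{sparse} if, for every infinite cardinal $\kappa$, at most $\kappa$ of its members have size at most $\kappa$.

\begin{thm}\label{refinement}
Let $X$ be an infinite set such that no cardinal $\kappa\leq|X|^+$ is inaccessible in $L$. Then every sparse family of admissible ideals on $X$ has a disjoint refinement.
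\end{thm}

\begin{proof}
By hypothesis, every uncountable regular cardinal up to $|X|^+$ is a successor cardinal in $L$. In particular, every uncountable limit cardinal up to $|X|$ is singular. Also, since $\omega_1$ is not inaccessible in $L$, there is no inner model with a measurable cardinal \cite{kanamoribook}. So Lemma \ref{joint} and Theorem \ref{donder} are available.

For each $I$ in the family, choose a positive set $Y_I$ of size $s(I)$ and replace $I$ by $\{A\subseteq X:A\cap Y_I\in I\}$. This preserves admissibility and size. Refinements may now be taken inside the sets $Y_I$. By sparseness, a refinement of the members of size at most $\kappa$ can thus be taken inside a set of at most $\kappa$ points, and this set is null for every member of larger size. We argue by induction on the supremum $\lambda$ of the sizes.

\medskip\noindent\emph{Case 1: $\lambda=\mu^+$.}
The members of size at most $\mu$ have a disjoint refinement by induction. The sets $Y_I$ of the other members have a union $Y$ of size $\lambda$, and their dual filters extend to uniform ultrafilters on $Y$. Lemmas \ref{joint} and \ref{convert} give a disjoint refinement of these members. Remove from it the at most $\mu$ points used by the first one.

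\medskip\noindent\emph{Case 2: $\cf\lambda=\omega$.}
No member has size $\lambda$. Take cardinals $0=\lambda_0<\lambda_1<\cdots$ cofinal in $\lambda$, with $\lambda_1$ infinite. By induction, refine the members with size in $(\lambda_n,\lambda_{n+1}]$ using at most $\lambda_{n+1}$ points. From each of these refinements remove the points used by the earlier ones.

\medskip\noindent\emph{Case 3: $\omega<\nu:=\cf\lambda<\lambda$.}
Here $\mu^{+\omega}<\lambda$ for all infinite $\mu<\lambda$. Choose a continuous increasing sequence of cardinals $(\lambda_i)_{i\leq\nu}$ with $\lambda_0=\nu$, $\lambda_{i+1}\geq\lambda_i^{+\omega}$ and $\lambda_\nu=\lambda$. We split the family into blocks $\mathcal J_i$, for $i<\nu$. The \emph{ordinary} members of $\mathcal J_0$ are the ideals of size at most $\lambda_1$, and those of $\mathcal J_i$, for $i>0$, are the ideals with size in $(\lambda_i,\lambda_{i+1}]$.

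Every remaining ideal has size $\lambda_j$ for some limit ordinal $j\leq\nu$. For each such $j$ there are at most $\lambda_j$ of them. Distribute them as \emph{extra} members among the blocks $\mathcal J_i$ with $i<j$, giving at most $\lambda_{i+1}$ to $\mathcal J_i$. Then $|\mathcal J_i|\leq\lambda_{i+1}$. Put $\rho_0:=1$ and $\rho_i:=\lambda_i^+$ for $i>0$. By Lemma \ref{merge}, it suffices to find a $\rho_i$-fold refinement of each $\mathcal J_i$.

Fix $i$, and write $\mu:=\lambda_{i+1}$ and $\theta:=(\mu^{+\omega})^+$. The ordinary members, repeated $\rho_i$ times, still form a sparse family. By induction they have a disjoint refinement inside a set $Z$ of size at most $\mu$.

An extra member $I$ has singular size $\lambda_j>\theta$. Its dual filter extends to a uniform ultrafilter on $Y_I$, which is regular by Theorem \ref{donder}. Lemma \ref{convert}, applied to $\theta$ copies of $I$, therefore gives $\theta$ disjoint positive sets for $I$. The extra members, repeated $\rho_i$ times, number at most $\mu$. Apply Lemma \ref{merge} to them, with $\mu$ blocks of at most one ideal each and multiplicity $\theta$. This gives a disjoint refinement, from which we remove the null set $Z$. Together, the two refinements form a $\rho_i$-fold refinement of $\mathcal J_i$.
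\end{proof}

For the rest of this section, fix a nonempty graph $G$ with vertex set $V$ whose degrees all have uncountable cofinality. For $A\subseteq V$, define
\[
\partial A:=\{x\in V:|N(x)\cap A|=d(x)\}.
\]
The hypothesis on the degrees gives $\partial\bigcup_{k<\omega}A_k=\bigcup_{k<\omega}\partial A_k$, and the same holds for every iterate $\partial^n$. Also $\partial A=\emptyset$ for finite $A$.

We say that $x$ \textbf{reaches} $A$ if $x\in\partial^nA$ for some $n\geq0$, and that it does so \textbf{properly} if $n\geq1$ can be chosen. Countable additivity has two consequences that we use freely:
\begin{itemize}
\item if $x$ (properly) reaches $A\cup B$, then it (properly) reaches $A$ or $B$;
\item if $x$ (properly) reaches $A$ and every vertex of $A$ reaches $B$, then $x$ (properly) reaches $B$.
\end{itemize}

Next we define an ideal on the set of walks $xx_1\dots x_n$ of length $n$ in $G$ that start at a given vertex $x$. For $n=0$, only the empty set is null. For $n\geq1$ and a set $P$ of such walks, write $P_y:=\{yx_2\dots x_n:xyx_2\dots x_n\in P\}$. Declare $P$ \textbf{positive} if $P_y$ is positive for $d(x)$ neighbors $y$ of $x$. By induction on $n$, the null sets form a $\sigma$-complete ideal, and the set of walks with $x_i\in A_i$ for $1\leq i\leq n$ is positive if and only if
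\begin{equation}\label{product}
x\in\partial\bigl(A_1\cap\partial(A_2\cap\dots\cap\partial A_n)\bigr).
\end{equation}

\begin{lemma}\label{type}
Let $P$ be a positive set of walks of length $n$ starting at $x$, and let $1\leq i\leq n$. The sets $A\subseteq V$ for which $\{xx_1\dots x_n\in P:x_i\in A\}$ is null form an admissible ideal on $V$. Every positive set $A$ of this ideal satisfies $x\in\partial^iA$.
\end{lemma}

\begin{proof}
The last assertion follows from \eqref{product}, and it shows that singletons are null. The ideal is clearly $\sigma$-complete. For finite type, it suffices to prove that a positive set of walks of length $n$ is decomposed by at most $n$ regular cardinals.

We first note that, if $\theta\neq\cf\lambda$ is regular, an increasing $\theta$-sequence of sets of size less than $\lambda$ has a union of size less than $\lambda$. This is clear for $\theta<\cf\lambda$. For $\theta>\cf\lambda$, suppose that the union has size at least $\lambda$. If $\lambda$ is regular, some term contains $\lambda$ points of the union. If $\lambda$ is singular, then for each $\kappa<\lambda$ some term has size at least $\kappa$, and a term beyond $\cf\lambda$ suitable ones has size at least $\lambda$. Both are impossible.

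Now use induction on $n$, the case $n=0$ being trivial. Suppose that a positive set $P$ is decomposed by $n+1$ regular cardinals, and choose $n$ of them different from $\cf d(x)$. For each chosen $\theta$, let $(P^\alpha)_{\alpha<\theta}$ be an increasing sequence of null sets with union $P$. The sets $\{y\in N(x):P^\alpha_y\text{ is positive}\}$ increase with $\alpha$ and have size less than $d(x)$, so their union has size less than $d(x)$ too. Hence some $y$ with $P_y$ positive lies outside all these $n$ unions. Then $P_y$ is decomposed by $n$ regular cardinals, contrary to the induction hypothesis.
\end{proof}

The ideals attached to all the vertices of $G$ need not form a sparse family, since many vertices may depend on one small set. The next lemma selects vertices for which this does not happen.

\begin{lemma}\label{core}
There are sets $\emptyset\neq R\subseteq\Omega\subseteq V$ such that every vertex of $R$ properly reaches $R$ and, for every infinite cardinal $\kappa$, at most $\kappa$ vertices of $R$ properly reach a subset of $\Omega$ of size at most $\kappa$.
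\end{lemma}

\begin{proof}
Call a nonempty set \emph{recurrent} if each of its vertices properly reaches it. The set $V$ is recurrent. Let $T$ be a recurrent set of least cardinality $\mu$, and let $\Omega$ be the set of vertices that reach $T$. Every $x\in\Omega$ reaches $T$ properly. Let $m(x)\leq\mu$ be the least size of a subset of $\Omega$ that $x$ properly reaches. It is an infinite cardinal.

We claim that, if $\kappa:=m(x)<\mu$, then $x$ properly reaches a set of at most $\kappa$ vertices $y\in\Omega$ with $m(y)>\kappa$. Closing off in $\omega$ steps, find $Z\subseteq\Omega$ with $x\in Z$ and $|Z|\leq\kappa$ such that every $y\in Z$ with $m(y)\leq\kappa$ properly reaches $Z$. Put $Z^+:=\{y\in Z:m(y)>\kappa\}$, and let $Z'$ consist of the vertices of $Z$ that do not reach $Z^+$. A vertex of $Z'$ properly reaches $Z$ but does not reach $Z\setminus Z'$, so it properly reaches $Z'$. Since $|Z'|<\mu$, the set $Z'$ must be empty. Thus $x$ reaches $Z^+$, and it does so properly because $x\notin Z^+$. This proves the claim.

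Next we find a nonempty $\Omega_0\subseteq\Omega$ and, for each $x\in\Omega_0$, a set $S(x)\subseteq\Omega_0$ that $x$ properly reaches, such that
\begin{equation}\label{targets}
|S(x)|\leq m(x)\leq m(y)\qquad\text{for all }y\in S(x).
\end{equation}
Put $H:=\{x\in\Omega:m(x)=\mu\}$, and let $\Omega'$ be the set of vertices of $\Omega$ that reach no subset of $H$ of size at most $\mu$.

If $\Omega'=\emptyset$, take $\Omega_0:=H$. There is one subset of $H$ of size at most $\mu$ that is reached by all vertices of $T$, and it serves as $S(x)$ for every $x\in H$.

If $\Omega'\neq\emptyset$, take $\Omega_0:=\Omega'$. A vertex $x\in\Omega'$ is not in $H$, so it properly reaches a set $S$ as in the claim. It does not reach $S\setminus\Omega'$, since otherwise it would reach a subset of $H$ of size at most $\mu$. Hence $S(x):=S\cap\Omega'$ is as required.

Finally, let $R$ be the smallest set that contains a chosen vertex of $\Omega_0$ and includes $S(x)$ for each of its vertices $x$. Then $R$ is recurrent. By \eqref{targets}, a vertex $y\in R$ with $m(y)\leq\kappa$ is obtained from the chosen one in finitely many steps, each of which picks an element of a set $S(x)$ of size at most $\kappa$. There are at most $\kappa$ such vertices.
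\end{proof}

A \textbf{good pair} is a pair $(X_0,X_1)$ of disjoint subsets of $V$ with $X_0\subseteq\partial X_1$ and $X_1\subseteq\partial X_0$. An unfriendly partition is the same thing as a good pair that covers $V$.

\begin{prop}\label{pair}
If no cardinal $\kappa\leq|V|^+$ is inaccessible in $L$, then $G$ has a good pair of nonempty sets.
\end{prop}

\begin{proof}
Take $R$ and $\Omega$ from the proof of Lemma \ref{core}, and fix $r\in R$. Let $R_k$ be the set of vertices $z$ for which $k$ is the least integer with $z\in\partial^kR$. These layers are pairwise disjoint and $R_0=R$. They are contained in $\Omega$, because a vertex that reaches a subset of $\Omega$ belongs to $\Omega$. For $x\in R$, let $n(x)$ be the least $n\geq1$ with $x\in\partial^nR$. Additivity of $\partial$ and minimality give
\[
R_{k+1}\subseteq\partial R_k\qquad\text{and}\qquad x\in\partial R_{n(x)-1}.
\]
By \eqref{product}, the set $P(x)$ of walks $xx_1\dots x_{n(x)}$ with $x_i\in R_{n(x)-i}$ for all $i\geq1$ and $x_{n(x)}\neq r$ is positive.

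We shrink these sets in stages $k=0,1,2,\dots$. At stage $k$, for each $x\in R$ with $n(x)>k$, apply Lemma \ref{type} to the current $P(x)$ and the coordinate $n(x)-k$. This gives an admissible ideal $I_x$ for which $V\setminus R_k$ is null. The vertex $x$ properly reaches a subset of $\Omega$ of size $s(I_x)$, so the family $(I_x)_x$ is sparse by Lemma \ref{core}. Theorem \ref{refinement} provides pairwise disjoint sets $A_{x,k}\subseteq R_k\setminus\{r\}$, with $A_{x,k}$ positive for $I_x$. Keep in $P(x)$ only the walks whose coordinate $n(x)-k$ lies in $A_{x,k}$. The new $P(x)$ is positive.

Each $P(x)$ is changed only $n(x)$ times, so it is still positive at the end. The sets $A_{x,k}$ are pairwise disjoint over all pairs $(x,k)$. Put
\[
B_{x,0}:=A_{x,0},\qquad B_{x,k+1}:=A_{x,k+1}\cap\partial B_{x,k}\quad(k+1<n(x)).
\]
By \eqref{product}, we have $x\in\partial B_{x,n(x)-1}$.

Let $F_0:=\{r\}$ and $F_{j+1}:=\bigcup_{x\in F_j}B_{x,0}$. These subsets of $R$ are pairwise disjoint, because each vertex lies in at most one $B_{x,0}$ and $r$ lies in none. Set $c(r):=0$. Recursively in $j$, for $x\in F_j$ and $k<n(x)$, give every vertex of $B_{x,k}$ the color
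\[
c(x)+n(x)-k\pmod 2 .
\]
No vertex is colored twice. A vertex $x\in F_j$ has $d(x)$ neighbors in $B_{x,n(x)-1}$, and a vertex $z\in B_{x,k+1}$ has $d(z)$ neighbors in $B_{x,k}$. In both cases these neighbors have the opposite color. As $B_{x,0}\subseteq F_{j+1}$, this accounts for all colored vertices, so the two color classes form a good pair.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that no cardinal $\kappa\leq|V|^+$ is inaccessible in $L$. By Zorn's Lemma there is a good pair $(X_0,X_1)$ that is maximal under coordinatewise inclusion. Put $Y:=V\setminus(X_0\cup X_1)$. No $y\in Y$ lies in $\partial X_i$, since it could then be added to $X_{1-i}$. So every vertex of $Y$ has the same degree in the induced subgraph $G[Y]$ as in $G$. If $Y\neq\emptyset$, Proposition \ref{pair} applied to $G[Y]$ gives a good pair that enlarges $(X_0,X_1)$. Hence $Y=\emptyset$, and $G$ has an unfriendly partition.
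\end{proof}

\begin{proof}[Proof of Corollary \ref{finite}]
Deleting the vertices of finite degree does not change the other degrees. By Theorem \ref{main}, the vertices of infinite degree therefore have a coloring all of whose extensions are unfriendly in them. Fix one extension. Given a finite set $F$ of vertices of finite degree, recolor $F$ so as to maximize the number of bichromatic edges that meet $F$. The result is unfriendly in every vertex of $F$. Being unfriendly in a vertex of finite degree is a closed condition in $2^{V(G)}$, so compactness gives an unfriendly partition.
\end{proof}

\section{Proof of Theorem \ref{converse}}

\paragraph{}
The graph below follows the design of Milner and Shelah \cite{ms}, in which small trees compute the limit of a coloring along an ultrafilter and return it to the colored vertices. We use the completeness of the filters to avoid countable degrees, and we let the filter depend on the vertex. The passage from a dense ideal to such filters is related to the correspondence between ideals and irresolvable spaces of Kunen, Szyma\'nski and Tall \cite{kst}.

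\begin{lemma}\label{detector}
Let $\tau\leq\kappa$ be uncountable regular cardinals with $2^\kappa\leq\tau^{++}$. Let $\mathcal F_\alpha$, for $\alpha<\kappa$, be proper $\tau$-complete filters on $\kappa$ that contain the complements of all bounded sets. Suppose that for every $c:\kappa\to2$ there is $\alpha$ with $c^{-1}(c(\alpha))\in\mathcal F_\alpha$. Then there is a graph with $\kappa^{+\kappa}$ vertices and no unfriendly partition, all of whose degrees are regular and at least $\tau$.
\end{lemma}

\begin{proof}
Start with vertices $x_\alpha$, for $\alpha<\kappa$. Fix $\alpha$. For $n\leq3$ and $\mathcal A\subseteq\mathcal F_\alpha$ with $|\mathcal A|<\tau^{+n}$, we define an \emph{$n$-detector} for $\mathcal A$, which has a distinguished \emph{output} vertex.
\begin{itemize}
\item A $0$-detector is a single new vertex, joined to all $x_\eta$ with $\eta>\alpha$ and $\eta\in\bigcap\mathcal A$, where $\bigcap\emptyset=\kappa$. There are $\kappa$ such $\eta$.
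\item For an $(n+1)$-detector, write $\mathcal A$ as the union of an increasing sequence of length $\tau^{+n}$ of families of size less than $\tau^{+n}$. Take disjoint $n$-detectors for these families and join their outputs to a new output vertex.
\end{itemize}
Since $|\mathcal F_\alpha|\leq\tau^{++}$, there is a $3$-detector for $\mathcal F_\alpha$, and it has $\tau^{++}$ vertices. Take $\lambda_\alpha:=\kappa^{+(\alpha+3)}$ disjoint copies of it and join $x_\alpha$ to their outputs. Doing this for every $\alpha$ defines the graph, which has $\kappa^{+\kappa}$ vertices.

The remaining neighbors of $x_\alpha$ belong to detectors built for ordinals smaller than $\alpha$, so there are at most $\kappa^{+(\alpha+2)}<\lambda_\alpha$ of them. Hence $d(x_\alpha)=\lambda_\alpha$. Every other degree is $\kappa$, $\tau$, $\tau^+$ or $\tau^{++}$.

Suppose that $c$ is an unfriendly partition. Choose $\alpha$ such that $A:=\{\eta:c(x_\eta)=i\}$ belongs to $\mathcal F_\alpha$, where $i:=c(x_\alpha)$. By induction on $n$, the output of an $n$-detector for a family containing $A$ has color $i+n+1\pmod2$. For $n=0$, all but one of its neighbors have color $i$. For the inductive step, all but fewer than $\tau^{+n}$ of the families in the increasing sequence contain $A$. Thus the $\lambda_\alpha$ outputs of $3$-detectors joined to $x_\alpha$ all have color $i$, and $c$ is not unfriendly in $x_\alpha$.
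\end{proof}

In situation (i) of Theorem \ref{converse}, take $\tau=\kappa$ and let every $\mathcal F_\alpha$ be the same nonprincipal $\kappa$-complete ultrafilter on $\kappa$. One color class belongs to it, and any $\alpha$ in that class is as Lemma \ref{detector} requires.

In situation (ii), take $\tau=\aleph_1$ and let $I$ be the given ideal. It is $\aleph_2$-complete, contains the bounded sets and is closed under diagonal unions. Being $\aleph_2$-dense means that there are positive sets $(B_\xi)_{\xi<\omega_2}$ such that every positive set $A$ satisfies $B_\xi\setminus A\in I$ for some $\xi$. For a countable $s\subseteq\omega_2$, write $B_s:=\bigcap_{\xi\in s}B_\xi$, with $B_\emptyset=\omega_2$.

For $\zeta<\omega_2$, let $Z_\zeta$ be the union of those sets $B_s$ with $s\subseteq\zeta$ that are null. By CH there are at most $\aleph_1$ of them, so $Z_\zeta$ is null. Hence so is
\[
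Z:=\{\alpha<\omega_2:\cf\alpha\neq\omega_1\text{, or }\alpha\in Z_\zeta\text{ for some }\zeta<\alpha\}.
\]
If $\alpha\notin Z$, the set $s\subseteq\alpha$ is countable and $\alpha\in B_s$, then $s$ is bounded in $\alpha$, and therefore $B_s$ is positive. For $\alpha\notin Z$, it follows that
\[
\mathcal F_\alpha:=\{A\subseteq\omega_2:B_s\setminus A\in I\text{ for some countable }s\subseteq\alpha\text{ with }\alpha\in B_s\}
\]
is a proper $\sigma$-complete filter extending the dual filter of $I$. For $\alpha\in Z$, let $\mathcal F_\alpha$ be that dual filter.

Given $c:\omega_2\to2$, some color class $A$ is positive, so $B_\xi\setminus A\in I$ for some $\xi$. Choose $\alpha\in(B_\xi\cap A)\setminus Z$ with $\alpha>\xi$. Then $c^{-1}(c(\alpha))=A\in\mathcal F_\alpha$. Since $2^{\aleph_2}=\aleph_3=\tau^{++}$, Lemma \ref{detector} applies, and the proof of Theorem \ref{converse} is complete. \qed

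\end{document}
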